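\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[vlined,ruled,linesnumbered]{algorithm2e}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\R}{\mathbb{R}}

\begin{document}
\title{Tight Guarantees for Stackelberg Routing in Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study a network in which a leader routes a fraction $\alpha$ of the traffic and the remaining agents take shortest routes. On parallel links, the leader can always keep the total latency within a factor $1/\alpha$ of the optimum. On series-parallel networks, the best known factor has been $1+1/\alpha$. We close this gap and characterize the networks on which the parallel-link guarantee survives: the worst-case factor is at most $1/\alpha$ on every series-parallel network, and at least $1/\alpha+1/2$ on every other network. Our strategy fixes the aggregate flow, by a greedy procedure and one convex program, before deciding which agents the leader routes. On series-parallel networks we also obtain the optimal factor for restricted classes of latency functions, such as $4/(3+\alpha)$ for affine ones, and a fully polynomial approximation scheme for the best strategy under polynomial latencies. The same factors hold without a leader when the agents have heterogeneous altruism with mean $\alpha$. Finally, on general networks with $n$ vertices, the worst-case factor is $\Theta(n)$ for every fixed $\alpha$, and $\Theta(n/\alpha)$ for $\alpha\le1/2$.
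\end{abstract}

\section{Introduction}
Users who choose their own routes can make a network much slower than it needs to be. Often part of the traffic can be directed centrally, for example a vehicle fleet or the flows of a network operator. Stackelberg routing models this situation. A leader routes a fraction $\alpha$ of the demand, the followers respond by choosing shortest routes, and the leader tries to minimize the total latency. Roughgarden \cite{Rou04} proved that on parallel links the leader can come within a factor $1/\alpha$ of the optimum for arbitrary latency functions, and that this is best possible. He asked what remains true in other networks.

This paper determines how the guarantee depends on the network. Earlier work left two gaps. For series-parallel networks, the optimal factor was known to lie between $1/\alpha$ and $1+1/\alpha$ \cite{Swa12,CS07}. The upper bound does not even tend to one as the leader takes over all traffic. For general networks with $n$ vertices and $m$ edges, and fixed $\alpha$, the factor was known to lie between $\Omega(n)$ and $O(nm)$ \cite{BHS10}. We close both gaps. Table \ref{tab} summarizes the results.

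\begin{table}[ht]
\centering\small
\begin{tabular}{@{}lll@{}}
\toprule
Setting & Previously known & This paper\\
\midrule
Series-parallel, arbitrary latencies & $1+1/\alpha$ \cite{Swa12,CS07} & $1/\alpha$ (Theorem \ref{thm:main})\\[2pt]
Series-parallel, affine latencies & $\frac{(1+\sqrt{1-\alpha})^2}{1+2\sqrt{1-\alpha}}$ \cite{KK09} & $4/(3+\alpha)$ (Theorem \ref{thm:class})\\[4pt]
Series-parallel, mean altruism $\alpha$ & $1/\alpha$ on parallel links only \cite{CK08} & $1/\alpha$ (Theorem \ref{thm:alt})\\[2pt]
General networks, fixed $\alpha$ & $\Omega(n)$ and $O(nm)$ \cite{BHS10} & $\Theta(n)$ (Theorem \ref{thm:general})\\
\bottomrule
\end{tabular}
\caption{Worst-case ratio to the optimal total latency. All entries in the last column are tight.}\label{tab}
\end{table}

The difficulty is that the aggregate flow and its division between leader and followers determine each other. The standard strategies commit the leader to a fixed part of an optimal flow. When edges are in series, followers can then overload an edge that the leader must also cross. Example \ref{ex:llf} shows that this effect makes the bound $1+1/\alpha$ tight for the strategy to which it applies, so a different strategy is needed.

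Our approach comes from the work of Amin, Jaillet, Pulyassary and Wu \cite{AJPW} on markets for sharing network capacity. They showed that on a series-parallel network a greedy algorithm can settle the route flow first, leaving the assignment of heterogeneous agents to a separate step. They also converted route prices into edge prices by induction on the series-parallel decomposition. We apply this separation to leader and followers. A greedy decomposition of the optimal flow gives a threshold route latency, which we distribute over the edges as caps. The aggregate flow is an equilibrium for the capped latencies, computed without regard to who travels. Only then do we assign the leader's agents, placing them on the edges where a cap binds.

Both ingredients have further uses. The conversion of route prices into edge prices bounds the inefficiency of every equilibrium among agents with heterogeneous altruism (Section \ref{sec:alt}). The separation of flow from assignment works on arbitrary networks with a uniform cap, and gives the linear upper bound (Section \ref{sec:general}).

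\medskip
\noindent\textbf{Literature review.}
Stackelberg routing was introduced by Korilis, Lazar and Orda \cite{KLO97}. For parallel links, Roughgarden \cite{Rou04} analyzed the largest-latency-first (LLF) strategy, in which the leader takes the slowest part of an optimal flow. He proved the tight factors $1/\alpha$ and, for affine latencies, $4/(3+\alpha)$. He also showed that computing the best strategy is NP-hard, and that the factor $1/\alpha$ can fail on the Wheatstone network. Kumar and Marathe \cite{KM02} gave approximation schemes for parallel links and for layered graphs of bounded width.

The closest results to ours are those of Swamy \cite{Swa12} and of Correa and Stier-Moses \cite{CS07}, who obtained the factor $1+1/\alpha$ on series-parallel networks in 2007. To our knowledge it has not been improved since. Bounds for affine and polynomial latencies on general networks appear in \cite{KK09,Swa12,BHS10}. Bonifaci, Harks and Sch\"afer \cite{BHS10} proved that no constant factor is possible for general networks and latencies. Our lower bound in Section \ref{sec:general} adapts their construction to capture the dependence on $\alpha$; the main new part there is the upper bound. Recent work on Stackelberg control \cite{MEKT26} concerns a different leader, who sets cost parameters such as tolls.

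Chen and Kempe \cite{CK08} studied agents who internalize a fraction of the delay they impose on others. For arbitrary distributions of this fraction, they bounded the price of anarchy on parallel links by a harmonic mean, and deduced the Stackelberg factor for classes of latency functions on parallel links. Theorem \ref{thm:alt} extends their bound without loss to series-parallel networks. We use their efficiency parameters and a sorting argument in the spirit of theirs. The greedy structure of series-parallel flows goes back to Bein, Brucker and Tamir \cite{BBT85}.

\section{The basic model}\label{sec:model}
A \emph{network} is a directed multigraph $G=(V,E)$ with $n$ vertices, $m$ edges, an origin $s$ and a destination $t$. A \emph{route} is a simple directed $s$--$t$ path, and every edge lies on some route. A \emph{flow of value $r$} is a nonnegative combination of routes with total weight $r$, identified with its vector of edge loads. The total demand is one.

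Each edge has a continuous nondecreasing latency function $\ell_e:\R_+\to\R_+$. We write $\ell(x)=(\ell_e(x_e))_{e\in E}$. The cost of a flow is $C(x)=\sum_e x_e\ell_e(x_e)$, and $\OPT$ is the minimum cost of a flow of value one.

For edge lengths $p\ge0$, let $\lambda(p)$ be the length of a shortest route and $\pi_v$ the distance from $s$ to $v$. For $e=(u,v)$ put $d_e=\pi_v-\pi_u$. Then $d\le p$, and $d\cdot z=r\lambda(p)$ for every flow $z$ of value $r$. Hence $z$ uses only shortest routes, meaning $p\cdot z=r\lambda(p)$, exactly when $d_e=p_e$ on the support of $z$.

\begin{definition}
Fix $\alpha\in(0,1)$. A \emph{strategy} is a flow $g$ of value $\alpha$. A flow $f$ of value $1-\alpha$ is \emph{induced} by $g$ if it uses only shortest routes for the lengths $\ell(g+f)$. We write $C[g]=C(g+f)$. The \emph{Stackelberg ratio} $R_\alpha(G)$ is the supremum of $\inf_g C[g]/\OPT$ over all choices of latency functions with $\OPT>0$.
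\end{definition}

Induced flows exist and all give the same edge latencies \cite{BMW56}, so $C[g]$ is well defined. The followers' common latency $\lambda(\ell(g+f))$ is at most $C[g]$, because no route is shorter.

For a class $\cL$ of latency functions, we use the parameter of \cite{CSS04},
\[
\eta(\cL)=\sup\left\{\frac{z\,(\ell(w)-\ell(z))}{w\,\ell(w)}\ :\ \ell\in\cL,\ w>0,\ \ell(w)>0,\ z\ge0\right\}\in[0,1].
\]
It equals $1/4$ for affine functions and $q(q+1)^{-(q+1)/q}$ for polynomials of degree at most $q$, in both cases with nonnegative coefficients. It equals $1$ for the class of all latency functions. The following lower bound is the standard two-link example, and we include its proof in Appendix \ref{app:main}.

\begin{proposition}\label{prop:pigou}
Suppose that $\cL$ contains the constants and is closed under rescaling the argument. On two parallel edges with latencies in $\cL$, the leader cannot guarantee a factor smaller than $1/(1-(1-\alpha)\eta(\cL))$.
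\end{proposition}

\section{Guarantees on series-parallel networks}
Section \ref{sec:main} characterizes the networks that admit the factor $1/\alpha$. Section \ref{sec:compute} treats computation. Section \ref{sec:alt} shows that altruistic agents reach the same factor on their own.

\subsection{Characterization of the guarantee}\label{sec:main}
\begin{definition}
A network is \emph{series-parallel} if it is a single edge, or is obtained by joining two series-parallel networks in series or in parallel. We fix one such construction and call the networks occurring in it the \emph{components} of $G$. For a flow $z$, we write $|z|_H$ for the amount passing through component $H$.
\end{definition}

\begin{theorem}\label{thm:main}
Let $\alpha\in(0,1)$. If $G$ is series-parallel, then $R_\alpha(G)\le1/\alpha$. Otherwise $R_\alpha(G)\ge1/\alpha+1/2$.
\end{theorem}

The first bound is tight by Proposition \ref{prop:pigou}. The theorem also shows that $R_\alpha(G)\to1$ as $\alpha\to1$ if and only if $G$ is series-parallel. The next two examples explain why LLF does not suffice and why the topology matters.

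\begin{example}\label{ex:llf}
Edges $e_1,e_2$ lead from $s$ to $v$, edge $e_3$ from $v$ to $t$, and edge $e_4$ from $s$ to $t$. For $0<\delta<1-\alpha$ and large $K$, let
\[
\ell_1=1,\quad \ell_2(z)=K(z-1+\alpha+\delta)_+,\quad \ell_3(z)=K^2(z-1+\delta)_+,\quad \ell_4(z)=1-\delta+K(z-\delta)_+ .
\]
The optimal loads are $(\alpha,\,1-\alpha-\delta,\,1-\delta,\,\delta)$, as certified by the subgradient $(1,1,1,2)$ of $C$. Thus $\OPT=\alpha+\delta(1-\delta)$. LLF sends the leader along $e_1e_3$. Relative to the optimum, followers of mass $\xi=(1-\delta)/(K+K^2)$ then move from $e_4$ to $e_2e_3$. The cost becomes $(1-\alpha)(1-\delta)+\alpha(1+K^2\xi)$. Letting $K\to\infty$ and then $\delta\to0$, the ratio tends to $1+1/\alpha$.\hfill$\square$
\end{example}

\begin{example}\label{ex:wheat}
Consider the Wheatstone network with edges $su,sv,uv,ut,vt$, and let $h$ be slightly larger than $\alpha/2$. Edges $sv$ and $ut$ have latency one, and $uv$ has latency zero. Edges $su$ and $vt$ have latency zero up to load $1-h$ and rise very steeply beyond it. Then $\OPT\le2h$. Any outcome of moderate cost has about $h$ units on each of $sv$ and $ut$, and the leader cannot supply both. Followers use one of these edges only if the steep edge that it bypasses has latency at least one. The cost is then at least about $2h+(1-h)$, which gives a ratio close to $1/\alpha+1/2$. Appendix \ref{app:main} makes this exact inside every network that is not series-parallel.\hfill$\square$
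\end{example}

We prove the upper bound in two steps. The proofs of the lemmas are in Appendix \ref{app:main}. Fix any flow $y$ of value one as a benchmark, and put $c_e=\ell_e(y_e)$. We construct a strategy with $C[g]\le C(y)/\alpha$.

\medskip
\noindent\underline{Step 1.} We first choose the aggregate flow. Imagine removing longest routes from $y$ greedily, with lengths $c$, until a flow $g^0$ of value $\alpha$ has been removed. The length $T$ of the last route can be distributed over the edges as follows.

\begin{lemma}\label{lem:caps}
If $G$ is series-parallel, there are a flow $g^0\le y$ of value $\alpha$, caps $\theta\in\R_+^E$ and a number $T$ such that every route has $\theta$-length $T$, and
\begin{equation}\label{eq:cs}
g^0_e>0\ \Rightarrow\ \theta_e\le c_e,\qquad\qquad g^0_e<y_e\ \Rightarrow\ \theta_e\ge c_e .
\end{equation}
\end{lemma}

The flow $g^0$ is used only to certify that the leader has enough mass. On any network, caps $\theta\ge0$ define
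\[
\ell^\theta_e(z)=\begin{cases}\min\{\ell_e(z),\theta_e\},&0\le z<y_e,\\ \ell_e(z),&z\ge y_e,\end{cases}
\qquad\qquad \Phi(x)=\sum_e\int_0^{x_e}\ell_e^\theta(z)\,dz .
\]
We set $\ell^\theta_e(z)=\ell^\theta_e(0)$ for $z<0$, so that $\Phi$ is convex and nondecreasing on $\R^E$. Our aggregate flow is a minimizer of $\Phi$ among flows of value one.

By the first-order optimality condition, a flow $x$ of value $r$ minimizes $\Phi$ among such flows exactly when some $p\in\partial\Phi(x)$ satisfies $p\cdot x=r\lambda(p)$. We call $p$ a \emph{price vector} for $x$. Every $p\in\partial\Phi(x)$ satisfies
\begin{equation}\label{eq:p}
\min\{\ell_e(x_e),\theta_e\}\le p_e\le\ell_e(x_e),\qquad x_e>y_e\Rightarrow p_e=\ell_e(x_e),\qquad x_e<y_e\Rightarrow p_e\le\theta_e .
\end{equation}
To bound prices, we use a quantitative form of a standard property of series-parallel networks (compare \cite{Mil06,Swa12}).

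\begin{lemma}\label{lem:residual}
Let $y$ and $z$ be flows of values $a$ and $b$ in a series-parallel network. There is a flow of value $(a-b)_+$ whose load on each edge $e$ is at most $(y_e-z_e)_+$.
\end{lemma}

In particular, a flow $x$ of value $r<1$ has $x_e<y_e$ along some entire route. With the caps of Lemma \ref{lem:caps}, it follows from \eqref{eq:p} that every price vector at a value $r<1$ has $\lambda(p)\le T$.

\medskip
\noindent\underline{Step 2.} We now divide the aggregate flow between leader and followers. The next lemma holds on every network. It says that the leader only has to take over the edges where a cap binds.

\begin{lemma}\label{lem:implement}
Suppose that $\lambda(p)\le\Lambda$ for every price vector $p$ at every value $r\in(0,1)$. Let $x$ be a minimizer of $\Phi$ of value one with acyclic support, and let
\[
B=\{e:\ x_e\le y_e\ \text{ and }\ \ell_e(x_e)>\theta_e\}.
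\]
If $g\le x$ is a flow of value $\alpha$ that agrees with $x$ on $B$, then $g$ induces $x-g$, and
\[
C[g]\le\Lambda+\sum_e y_e(c_e-\theta_e)_+ .
\]
\end{lemma}

On a series-parallel network, the same agents can cover binding edges in consecutive components. This is why mass $\alpha$ is enough.

\begin{lemma}\label{lem:cover}
Let $G$ be series-parallel, and let $x$ and $g^0$ be flows of values $1$ and $\alpha$. If $x_e\le g^0_e$ on a set $B$ of edges, then some flow $g\le x$ of value $\alpha$ agrees with $x$ on $B$.
\end{lemma}

Every $e\in B$ has $\theta_e<\ell_e(x_e)\le c_e$, so \eqref{eq:cs} gives $x_e\le y_e=g_e^0$. Lemma \ref{lem:cover} therefore supplies a strategy $g$, and Lemma \ref{lem:implement} applies with $\Lambda=T$. By \eqref{eq:cs},
\[
0\le\sum_e y_e(c_e-\theta_e)_+=\sum_e g^0_e(c_e-\theta_e)=c\cdot g^0-\alpha T .
\]
Thus $T\le c\cdot g^0/\alpha$, and
\[
C[g]\le(1-\alpha)T+c\cdot g^0\le\frac{c\cdot g^0}{\alpha}\le\frac{C(y)}{\alpha}.
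\]
Taking $y$ optimal proves the upper bound in Theorem \ref{thm:main}.

\subsection{Computing a strategy}\label{sec:compute}
\noindent\textbf{Attaining the guarantee.} Algorithm \ref{alg} collects the construction. Lines 1 and 3 use $O(m^2)$ arithmetic operations and latency evaluations. Line 2 is a separable convex minimum-cost flow problem, of the same kind as computing an ordinary selfish equilibrium. For rational $y$ and $\alpha$ and explicitly given rational piecewise affine latencies, it becomes a convex quadratic program after splitting each edge into its affine pieces. It can then be solved exactly in polynomial time \cite{KTK79}. The benchmark $y$ need not be optimal.

\begin{algorithm}[ht]
Compute the caps $\theta$ and the flow $g^0$ from $y$ (Lemma \ref{lem:caps})\;
Compute a minimizer $x$ of $\Phi$ among flows of value one\;
Compute the set $B$ and a flow $g\le x$ of value $\alpha$ that agrees with $x$ on $B$ (Lemma \ref{lem:cover})\;
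\Return{$g$}
\caption{A strategy of cost at most $C(y)/\alpha$ on a series-parallel network}\label{alg}
\end{algorithm}

\noindent\textbf{Approximating the best strategy.} On a particular instance, the leader may be able to beat the worst-case factor. Finding the best strategy is NP-hard even on parallel links with affine latencies \cite{Rou04}. The approximability known for parallel links \cite{KM02} extends to all series-parallel networks.

\begin{proposition}\label{prop:fptas}
Fix $q\ge1$. On series-parallel networks whose latencies are polynomials of degree at most $q$ with nonnegative rational coefficients, a strategy of cost at most $(1+\varepsilon)\inf_gC[g]$ can be found in time polynomial in the input size and $1/\varepsilon$.
\end{proposition}

The proof, in Appendix \ref{app:fptas}, runs a dynamic program over the components with discretized flows and distances. It then bounds the cost of the followers' exact response.

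\subsection{Implementation by altruistic agents}\label{sec:alt}
We now remove the leader and use the model of \cite{CK08}. In this section, latencies are continuously differentiable and each $z\mapsto z\ell_e(z)$ is convex. An agent of type $\beta\in[0,1]$ assigns edge $e$ the length
\[
\ell_e(x_e)+\beta\tau_e,\qquad\text{where }\tau_e=x_e\ell_e'(x_e).
\]
Types follow an arbitrary distribution $\psi$ with mean $\bar\beta$. An \emph{equilibrium} is a probability distribution on pairs $(\beta,P)$ of a type and a route, with type marginal $\psi$ and edge loads $x$, such that $P$ is shortest for type $\beta$ at every point of its support.

For a class $\cL$ of such latencies, define
\[
r_\beta=\inf\left\{\frac{z\ell(z)+(w-z)\bigl(\ell(w)+\beta w\ell'(w)\bigr)}{w\ell(w)}\ :\ \ell\in\cL,\ w>0,\ \ell(w)>0,\ z\ge0\right\}.
\]
This is the reciprocal of the bound in \cite{CK08} for a population in which everyone has type $\beta$.

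\begin{theorem}\label{thm:alt}
On a series-parallel network with latencies in $\cL$, every equilibrium satisfies
\[
\OPT\ \ge\ C(x)\int r_\beta\,d\psi(\beta)\ \ge\ \bigl(1-(1-\bar\beta)\eta(\cL)\bigr)\,C(x)\ \ge\ \bar\beta\,C(x).
\]
\end{theorem}

If all types are $0$ or $1$, the agents of type $0$ form a flow induced by those of type $1$. Proposition \ref{prop:pigou} therefore shows that the bounds in terms of $\bar\beta$ are best possible. The lower bound of Theorem \ref{thm:main} uses smooth convex latencies, so the factor $1/\bar\beta$ fails on every network that is not series-parallel.

Different types see different edge lengths. The main step of the proof replaces these by a single vector of edge prices. Call an edge or component \emph{used} if it carries flow, and let $\beta_e$ be the largest type using edge $e$.

\begin{lemma}\label{lem:sync}
At any equilibrium on a series-parallel network, there is $d\in\R^E$ under which all routes have equal length, such that $0\le d_e\le\ell_e(0)$ on unused edges and
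\[
\ell_e(x_e)+\beta_e\tau_e\le d_e\le\ell_e(x_e)+\tau_e\qquad\text{on used edges.}
\]
\end{lemma}

These prices give a lower bound on $\OPT$ in which each edge is credited according to its most altruistic user. The theorem follows because more altruistic agents take slower routes. The details are in Appendix \ref{app:alt}.

\section{Extensions of the basic model}
\subsection{Extension I: Restricted latency classes}
We return to the leader and to latencies that are only continuous and nondecreasing. For every class covered by Proposition \ref{prop:pigou}, series-parallel networks turn out to be no worse than two parallel edges.

\begin{theorem}\label{thm:class}
On a series-parallel network with latencies in $\cL$, some strategy satisfies
\[
C[g]\le\frac{\OPT}{1-(1-\alpha)\eta(\cL)} .
\]
In particular, the optimal factor for affine latencies is $4/(3+\alpha)$.
\end{theorem}

Here the leader gives way to the followers, and uses only edges whose total load stays within the optimal load. Such an outcome is efficient on any network.

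\begin{lemma}\label{lem:yield}
Let $y$ be a flow of value one, let $g$ induce $f$, and put $x=g+f$. If $x_e\le y_e$ whenever $g_e>0$, then $C(x)\le C(y)+(1-\alpha)\,\eta(\cL)\,\lambda(\ell(x))$.
\end{lemma}

By Lemma \ref{lem:residual}, the leader can give way to any flow of the followers. A fixed-point argument makes the two choices consistent (Appendix \ref{app:ext}). For polynomial latencies, Proposition \ref{prop:fptas} attains the resulting factor up to $1+\varepsilon$ in polynomial time.

\subsection{Extension II: General networks}\label{sec:general}
\begin{theorem}\label{thm:general}
Every network with $n$ vertices satisfies $R_\alpha(G)\le1+(n-1)/\alpha$. For every $k\ge1$, some acyclic network with $3k+3$ vertices satisfies $R_\alpha(G)\ge k(1-\alpha)^2/(4\alpha)$.
\end{theorem}

Thus the worst ratio among networks with at most $n$ vertices is $\Theta(n)$ for each fixed $\alpha$. It is $\Theta(n/\alpha)$ uniformly over $\alpha\le1/2$.

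For the upper bound, we give every edge the cap $\OPT/\alpha$. The edges on which a cap can bind have total optimal load at most $\alpha$, so the leader can cover them one at a time. An alternating-path argument, as in \cite{Rou04b}, bounds the price of a route, and Lemma \ref{lem:implement} finishes the proof. The details are in Appendix \ref{app:ext}.

For general networks, we do not determine the leading constant or the exact dependence on $1-\alpha$ as $\alpha\to1$. The optimal factor for affine latencies on general networks also remains open.

\appendix
\section{Proofs for Sections \ref{sec:model} and \ref{sec:main}}\label{app:main}
Throughout the appendices, $H_1$ and $H_2$ denote the two parts of a composite component $H$.

\begin{proof}[Proof of Proposition \ref{prop:pigou}]
Take $\ell\in\cL$, $w>0$ with $\ell(w)>0$, and $0\le z\le w$. Give the first edge latency $u\mapsto\ell(uw/(1-\alpha))$ and the second constant latency $\ell(w)$. If the followers had latency below $\ell(w)$, they would all use the first edge, whose latency would then be at least $\ell(w)$. Hence $C[g]\ge\ell(w)$ for every $g$. Sending $(1-\alpha)z/w$ on the first edge and the rest on the second costs
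\[
\ell(w)\left(1-(1-\alpha)\frac{z(\ell(w)-\ell(z))}{w\ell(w)}\right).
\]
Optimize over $\ell,w,z$.\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:caps}]
For each component $H$, define a nonincreasing, left-continuous step function $L_H:(0,|y|_H]\to\R_+$. For an edge, $L_e\equiv c_e$. In series, $L_H=L_{H_1}+L_{H_2}$. In parallel, $L_H$ lists the steps of $L_{H_1}$ and $L_{H_2}$ in decreasing order of height. This is the list of route lengths produced by the greedy algorithm, but we only use the recursive description.

Say that a pair $(a,T)$ with $0\le a\le|y|_H$ and $T\ge0$ \emph{splits} $H$ if $L_H\ge T$ on $(0,a]$ and $L_H\le T$ on $(a,|y|_H]$. We show by induction that any such pair yields a flow $g^0\le y$ of value $a$ in $H$ and nonnegative caps satisfying \eqref{eq:cs}, with every route of $H$ having $\theta$-length $T$.

\emph{Edge.} Take $g^0_e=a$ and $\theta_e=T$.

\emph{Series.} Let $I_j=[L_{H_j}(a+),L_{H_j}(a)]$. The left endpoint is read as $0$ if $a=|y|_H$, and the right endpoint as $\infty$ if $a=0$. Since $(a,T)$ splits $H$, we have $T\in I_1+I_2$. Write $T=T_1+T_2$ with $T_j\in I_j$. Then $(a,T_j)$ splits $H_j$, and we join the two solutions in series.

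\emph{Parallel.} Let $a_j^-$ and $a_j^+$ be the lengths of the sets where $L_{H_j}>T$ and $L_{H_j}\ge T$, respectively. Then $a_1^-+a_2^-\le a\le a_1^++a_2^+$. Write $a=a_1+a_2$ with $a_j\in[a_j^-,a_j^+]$. Then $(a_j,T)$ splits $H_j$, and we join the two solutions in parallel.

Finally, $(\alpha,L_G(\alpha))$ splits $G$. The function $L_H$ has at most as many steps as $H$ has edges, so the construction takes $O(m^2)$ operations.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:residual}]
We use induction on the components. The claim is immediate for an edge. In series, both parts carry values $a$ and $b$, and we concatenate their flows. In parallel, the two parts supply total value $(a_1-b_1)_++(a_2-b_2)_+\ge(a-b)_+$, and we scale down.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:implement}]
For each $r<1$, choose a minimizer $x^r$ of value $r$ with price vector $p^r$. These vectors are bounded, so they converge to some $(x',p)$ along a sequence $r\uparrow1$. The subdifferential has a closed graph and $\lambda$ is continuous. Hence $x'$ has value one, $p\in\partial\Phi(x')$, and $p\cdot x'=\lambda(p)\le\Lambda$. In particular, $x'$ is a minimizer. Now
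\[
\Phi(x)\ge\Phi(x')+p\cdot(x-x')\ge\Phi(x')=\Phi(x),
\]
so both inequalities are equalities. It follows that $p\cdot x=\lambda(p)$ and $p\in\partial\Phi(x)$.

The vector $f=x-g$ is nonnegative, satisfies flow conservation and has acyclic support. It is therefore a flow of value $1-\alpha$. We have $p\cdot g\ge\alpha\lambda(p)$ and $p\cdot f\ge(1-\alpha)\lambda(p)$. Both are equalities because $p\cdot x=\lambda(p)$. By \eqref{eq:p}, $p\le\ell(x)$, with equality outside $B$. Since $f$ vanishes on $B$,
\[
\ell(x)\cdot f=p\cdot f=(1-\alpha)\lambda(p)\le(1-\alpha)\lambda(\ell(x)).
\]
Thus $g$ induces $f$. On $B$ we have $p_e\ge\theta_e$, $x_e\le y_e$ and $\ell_e(x_e)\le c_e$. Therefore
\[
C(x)=p\cdot x+\sum_{e\in B}x_e(\ell_e(x_e)-p_e)\le\Lambda+\sum_e y_e(c_e-\theta_e)_+ .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:cover}]
Put $b_H=\min\{|g^0|_H,|x|_H\}$. We show that, for each $a\in[b_H,|x|_H]$, component $H$ has a flow $g\le x$ of value $a$ that agrees with $x$ on the edges of $B$ in $H$.

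For an edge, take $g_e=a$. If $e\in B$, then $b_e=x_e$, so $a=x_e$ as required. In series, use the same $a$ in both parts. In parallel, $b_{H_1}+b_{H_2}\le b_H$, so we can write $a=a_1+a_2$ with $a_j\in[b_{H_j},|x|_{H_j}]$. Apply the claim to $G$ with $a=b_G=\alpha$.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem \ref{thm:main}]
We use the following known fact (\cite{CDH16}; see also \cite{Duf65}). If a network in which every edge lies on a route is not series-parallel, then it contains a subdivided Wheatstone network $W$. This consists of internally disjoint directed paths $a\to u$, $a\to v$, $u\to v$, $u\to b$ and $v\to b$, together with possibly trivial paths $s\to a$ and $b\to t$. There are three routes in $W$: the \emph{middle} route through $u\to v$, and two \emph{outer} routes.

Choose $h\in(\alpha/2,1/2]$, then $\delta>0$ with $2(h-2\delta)>\alpha$, and set $M=2/\delta\ge4$. A \emph{wall of capacity $\kappa$} is an edge with latency
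\begin{equation}\label{eq:wall}
M\bigl((z-\kappa)_+/\delta\bigr)^2 .
\end{equation}
Place one wall of capacity $1-h$ on each of $a\to u$ and $v\to b$. Place one edge of latency one on each of $a\to v$ and $u\to b$. All other edges of $W$ have latency zero, and edges outside $W$ have constant latency $M$. Sending $h$ along each outer route and the rest along the middle route shows that $\OPT\le2h$. Every flow of value one has positive cost.

We claim that $C[g]\ge1+h-4\delta$ for every $g$. We may assume that $C[g]<2$. Then the followers stay in $W$, and routes outside $W$ carry at most $2/M=\delta$. Each wall carries at most $1-h+\delta$, since otherwise it would cost at least $M/2\ge2$.

Each wall is avoided by exactly one route of $W$, an outer one. That route must therefore carry at least $h-2\delta$. Since $2(h-2\delta)>\alpha$, one outer route carries followers. It is no longer than the middle route, so the wall it avoids has latency at least one and hence load above $1-h$. This wall and the two edges of latency one together cost at least $(1-h)+2(h-2\delta)$, proving the claim.

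Thus $R_\alpha(G)\ge(1+h-4\delta)/(2h)$. Let $\delta\to0$ and then $h\downarrow\alpha/2$.
\end{proof}

\section{Proof of Proposition \ref{prop:fptas}}\label{app:fptas}
Let $Q=\inf_gC[g]$ and $U=\lambda((\ell_e(1))_e)$. If $U=0$, some route has identically zero latency, and sending the leader along it gives cost zero. Otherwise rescale the latencies so that $U=1$. No load exceeds one, so the followers' latency is always at most one.

The leader can take an $\alpha$ fraction of an entirely selfish equilibrium, which gives a strategy of cost at most one. On the other hand, every flow of value one decomposes into at most $m$ routes. One of them has weight at least $1/m$, and hence latency at least $m^{-q}$. Thus $m^{-q-1}\le Q\le1$.

Below, constants in $O(\cdot)$ depend only on $q$. Choose a rational $\sigma\in(0,1)$, and put $\gamma=\sigma^3/m$ and $\delta=1/\lceil m^2/\gamma\rceil$.

\medskip
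\noindent\emph{The dynamic program.} A \emph{candidate} consists of a flow $g$ of value $\alpha$ with loads in $\alpha\delta\mathbb Z$, a flow $f$ of value $1-\alpha$ with loads in $(1-\alpha)\delta\mathbb Z$, and labels $\pi_v\in\delta\mathbb Z\cap[0,1]$. With $x=g+f$ and $d_e=\pi_v-\pi_u$ for $e=(u,v)$, we require
\begin{equation}\label{eq:cand}
d_e\le\ell_e(x_e+\gamma)+\gamma,\qquad\qquad f_e>0\ \Rightarrow\ \ell_e(x_e)\le(1+\gamma)^q(d_e+\gamma).
\end{equation}
For each component, tabulate the least cost of a solution with given values of $g$ and $f$ and given labels at the two terminals. In series, minimize over the middle label. In parallel, minimize over the divisions of the two flow values. The conditions \eqref{eq:cand} are local to the edges, so this finds a candidate minimizing $C(x)$ in time polynomial in the input size and $1/\delta$.

\medskip
\noindent\emph{A cheap candidate exists.} Take any strategy $g^*$ of cost at most one, an induced flow $f^*$, and $x^*=g^*+f^*$. Decompose $g^*$ into at most $m$ routes. Round their weights down to multiples of $\alpha\delta$, and add the deficit to a heaviest route. Do the same for $f^*$ with multiples of $(1-\alpha)\delta$. Neither support grows, and the new total satisfies
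\[
x^*_e-\gamma\le x_e\le(1+\gamma)x^*_e .
\]
Truncate the distances under $\ell(x^*)$ at $\lambda(\ell(x^*))\le1$. Their differences are still at most $\ell_e(x^*_e)$, with equality where $f^*_e>0$. Rounding them down to multiples of $\delta$ gives labels satisfying \eqref{eq:cand}. Hence the best candidate has $C(x)\le(1+\gamma)^{q+1}Q$.

\medskip
\noindent\emph{The exact response is cheap.} Let $(g,f,\pi)$ be the best candidate, let $g$ induce $f'$, and put $z=g+f'$. Then $\ell(z)\cdot(z-x)\le0$ and $d\cdot(z-x)=0$, so
\[
\sum_e(\ell_e(z_e)-d_e)(z_e-x_e)\le0 .
\]
We bound each term from below, using $d_e\le1$.
\begin{itemize}
\item If $z_e<x_e$, then $f_e>0$. By \eqref{eq:cand}, $\ell_e(z_e)\le d_e+O(\gamma)$, so the term is at least $-O(\gamma)$.
\item If $x_e\le z_e\le x_e+\gamma$, the term is at least $-\gamma$.
\item If $z_e>x_e+\gamma$, the term is at least $S_e-\gamma$, where $S_e=(\ell_e(z_e)-\ell_e(x_e+\gamma))(z_e-x_e)\ge0$.
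\end{itemize}
Setting $S_e=0$ in the first two cases, we obtain $\sum_eS_e=O(m\gamma)=O(\sigma^3)$.

Next we bound $x_e\ell_e(z_e)$. If $z_e\le(1+3\sigma)x_e$, it is at most $(1+3\sigma)^qx_e\ell_e(x_e)$. Suppose instead that $z_e>(1+3\sigma)x_e$. Then $f'_e>0$, so $\ell_e(z_e)\le1$. If $x_e\le\gamma/\sigma$, this gives $x_e\ell_e(z_e)\le\gamma/\sigma$. If $x_e>\gamma/\sigma$, then $z_e\ge(1+\sigma)(x_e+\gamma)$, and convexity of $\ell_e$ gives
\[
\ell_e(z_e)-\ell_e(x_e+\gamma)\ge\tfrac{\sigma}{2}\,(\ell_e(z_e)-\ell_e(0)).
\]
Since $z_e-x_e\ge2\sigma x_e$, it follows that $x_e\ell_e(z_e)\le x_e\ell_e(0)+S_e/\sigma^2$. Summing over all cases,
\[
C[g]=\ell(z)\cdot z\le\ell(z)\cdot x\le(1+3\sigma)^qC(x)+m\gamma/\sigma+O(\sigma)\le Q+O(\sigma).
\]
Taking $\sigma$ to be a sufficiently small constant multiple of $\varepsilon m^{-q-1}$ proves the proposition.\qed

\section{Proofs for Section \ref{sec:alt}}\label{app:alt}
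\begin{proof}[Proof of Lemma \ref{lem:sync}]
Let $\mu_H(\beta)$ be the length of a shortest route of component $H$ for type $\beta$. It is nondecreasing in $\beta$. For a used component, let $\beta_H$ be the largest type using it, which exists because the support of the equilibrium is compact. Define the nonempty interval
\[
I_H=\begin{cases}[\mu_H(\beta_H),\ \mu_H(1)],&H\text{ used},\\ [0,\ \mu_H(1)],&H\text{ unused}.\end{cases}
\]
We show that, for each $D\in I_H$, there are prices $d_e\in I_e$ on the edges of $H$ under which every route of $H$ has length $D$. For $H=G$, this is the lemma.

The claim is immediate for an edge. In series, the same agents use both parts, so $I_H=I_{H_1}+I_{H_2}$ and we divide $D$ accordingly.

In parallel, it suffices to show that $I_H\subseteq I_{H_j}$ for $j=1,2$. The upper endpoints satisfy $\mu_H(1)\le\mu_{H_j}(1)$. If $H_j$ is unused, nothing more is needed. Otherwise, type $\beta_{H_j}$ chooses a shortest route of $H$ that lies in $H_j$. Hence
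\[
\mu_{H_j}(\beta_{H_j})=\mu_H(\beta_{H_j})\le\mu_H(\beta_H).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:alt}]
Taking $z=w$ shows that $r_\beta\le1$. Convexity of $z\ell(z)$ gives $r_1=1$, and $r_0=1-\eta(\cL)$ by definition. As an infimum of affine functions, $r_\beta$ is concave. It is therefore nondecreasing on $[0,1]$, and $r_\beta\ge1-(1-\beta)\eta(\cL)$. This proves the last two inequalities of the theorem.

Let $y$ be optimal, and take $d$ from Lemma \ref{lem:sync}. Since $d\cdot x=d\cdot y$,
\[
\OPT=\sum_e\bigl[y_e\ell_e(y_e)+(x_e-y_e)d_e\bigr].
\]
The term of an unused edge is nonnegative, because $d_e\le\ell_e(0)$. On a used edge, $d_e=\ell_e(x_e)+\beta\tau_e$ for some $\beta\in[\beta_e,1]$. Its term is thus at least $r_\beta x_e\ell_e(x_e)\ge r_{\beta_e}x_e\ell_e(x_e)$. This also holds when $\ell_e(x_e)=0$, since then $\tau_e=0$ and $d_e=0$.

Draw $(\beta,P)$ from the equilibrium, and write $\ell(P)$ and $\tau(P)$ for sums along $P$ at the flow $x$. Every user of $e$ has type at most $\beta_e$, so
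\[
\OPT\ge\mathbb E\bigl[r_\beta\,\ell(P)\bigr].
\]
Consider two points $(\beta,P)$ and $(\beta',P')$ of the support with $\beta<\beta'$. Adding their equilibrium inequalities gives $\tau(P')\le\tau(P)$. The inequality for type $\beta$ then gives
\[
\ell(P)-\ell(P')\le\beta\,(\tau(P')-\tau(P))\le0 .
\]
Hence $(r_\beta-r_{\beta'})(\ell(P)-\ell(P'))\ge0$ for any two points of the support. Averaging over two independent draws yields
\[
\mathbb E[r_\beta\,\ell(P)]\ge\mathbb E[r_\beta]\,\mathbb E[\ell(P)]=C(x)\int r_\beta\,d\psi(\beta).\qedhere
\]
\end{proof}

\section{Proofs for the extensions}\label{app:ext}
\begin{proof}[Proof of Lemma \ref{lem:yield}]
Let $d$ be the vector of distance differences for the lengths $\ell(x)$, as in Section \ref{sec:model}. Since $d\cdot x=d\cdot y$,
\[
C(x)-C(y)=\sum_e\bigl[x_e(\ell_e(x_e)-d_e)-y_e(\ell_e(y_e)-d_e)\bigr].
\]
If $x_e\le y_e$, the term is nonpositive, because $0\le\ell_e(x_e)-d_e\le\ell_e(y_e)-d_e$. If $x_e>y_e$, then $x_e=f_e>0$ and $d_e=\ell_e(x_e)$. The term is then
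\[
y_e(\ell_e(x_e)-\ell_e(y_e))\le\eta(\cL)f_e\ell_e(x_e).
\]
Sum over the edges and use $\ell(x)\cdot f=(1-\alpha)\lambda(\ell(x))$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:class}]
Let $y$ be optimal. The pairs $(g,f)$ of flows of values $\alpha$ and $1-\alpha$ form a polytope. Map $(g,f)$ to the set of pairs $(g',f')$ in this polytope such that $g'\le(y-f)_+$ and $f'$ minimizes $\ell(g+f)\cdot f'$. The values of this correspondence are convex, and nonempty by Lemma \ref{lem:residual}. Its graph is closed. Kakutani's theorem therefore gives a fixed point $(g,f)$.

At the fixed point, $g$ induces $f$, and $g_e>0$ implies $g_e+f_e\le y_e$. Lemma \ref{lem:yield} and the inequality $\lambda(\ell(g+f))\le C[g]$ give $C[g]\le\OPT+(1-\alpha)\eta(\cL)\,C[g]$. Rearranging proves the bound, and Proposition \ref{prop:pigou} gives tightness.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:general}]
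\emph{Upper bound.} Let $y$ be optimal, and give every edge the cap $T=\OPT/\alpha>0$. We first verify the hypothesis of Lemma \ref{lem:implement} with $\Lambda=(n-1)T$.

Let $z$ be a minimizer of value $r<1$ with price vector $p$. Let $S$ be the set of vertices reachable from $s$ by moving forward along edges with $z_e<y_e$ and backward along edges with $z_e>y_e$. If $t\notin S$, the net flow of $z$ out of $S$ is at least that of $y$, which contradicts $r<1$. So $t$ can be reached in at most $n-1$ moves.

A forward move increases the $p$-distance from $s$ by at most $p_e\le T$. A backward move does not increase it, because its edge carries flow and hence has $d_e=p_e\ge0$. Thus $\lambda(p)\le(n-1)T$.

Now take a minimizer $x$ of value one. Cancelling cycles does not increase $\Phi$, so we may assume that its support is acyclic. The set $B$ of Lemma \ref{lem:implement} satisfies
\[
\sum_{e\in B}x_e\le\sum_{e:\,c_e>T}y_e\le\frac{\OPT}{T}=\alpha .
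\]
Decompose $x$ into routes. Give the leader every route that meets $B$, and enough of the remaining flow to reach value $\alpha$. Lemma \ref{lem:implement} yields $C[g]\le(n-1)T+\OPT$.

\medskip
\noindent\emph{Lower bound.} Put $\rho=2\alpha/(1+\alpha)$ and $b=\rho/k$. Choose $0<\delta<b/k$ and $M\ge k/\min\{b,1-\rho\}$, and define walls by \eqref{eq:wall}. The vertices are $s$, $t$, $w_0,\dots,w_k$, and $u_i,v_i$ for $1\le i\le k$. The edges $sw_0$ and $w_kt$ have latency zero. For each $i$, add:
\begin{itemize}
\item a wall $w_{i-1}w_i$ of capacity $1-\rho$, and walls $su_i$ and $v_it$ of capacity $b$;
\item an edge $u_iv_i$ of latency one, and edges $u_iw_{i-1}$ and $w_iv_i$ of latency zero.
\end{itemize}
Sending $1-\rho$ along $sw_0\cdots w_kt$ and $b$ along each route $su_iv_it$ shows that $\OPT\le\rho$.

Consider a strategy with $C[g]<k$. No wall exceeds its capacity by more than $\delta$, since it would otherwise cost at least $k$. The edges leaving
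\[
\{s,\ w_0,\dots,w_{i-1},\ u_1,\dots,u_i,\ v_1,\dots,v_{i-1}\}
\]
are $u_iv_i$ and $k$ walls of total capacity $1-b$. Hence $u_iv_i$ carries at least $b-k\delta$, which also shows that $\OPT>0$.

A route contains at most one edge $u_iv_i$. So the leader supplies the entire load of at most $\alpha/(b-k\delta)$ of these edges. For every other $i$, followers use $u_iv_i$, and the detour $u_iw_{i-1}w_iv_i$ must have latency at least one. The wall $w_{i-1}w_i$ then has latency at least one and load above $1-\rho$. Consequently, every strategy satisfies
\[
C[g]\ge(1-\rho)\left(k-\frac{\alpha}{b-k\delta}\right),
\]
the inequality being trivial when $C[g]\ge k$. Letting $\delta\to0$ gives
\[
R_\alpha(G)\ge\frac{k(1-\rho)(1-\alpha/\rho)}{\rho}=\frac{k(1-\alpha)^2}{4\alpha}.\qedhere
\]
\end{proof}

\end{document}
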